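# A coin-tossing proof that the free Ising model on a tree is a factor of IID

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof that the free Ising measure on the $d$-regular tree is a factor of IID whenever $d\ge3$ and $\tanh\beta<(d-1)^{-1/2}$. This contains the theorem of Nam, Sly and Zhang. We sample the model on a finite subtree by repeatedly tilting one spin, in a direction chosen by a fair coin. A second-moment estimate shows that the output at a vertex hardly depends on the subtree. No stochastic calculus is used.

## 1. Introduction

Let $T$ be the $d$-regular tree, $d\ge 3$. A law on $\{\pm1\}^T$ is a *factor of IID* if it is the law of $\phi(\omega)$, where $\omega=(\omega_v)_{v\in T}$ are IID labels and $\phi$ is a measurable map with $\phi(g\omega)=g\phi(\omega)$ for every automorphism $g$ and every input $\omega$.

Fix $\beta\in\mathbb R$ and put $\theta=\tanh|\beta|$. Subtrees are always connected. An *Ising measure* on a finite subtree $\Lambda$ is a probability measure
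$$
\mu(\sigma)\ \propto\ \exp\Big(\beta\sum_{uv\in E(\Lambda)}\sigma_u\sigma_v+\sum_{v\in\Lambda}h_v\sigma_v\Big),\qquad \sigma\in\{\pm1\}^\Lambda,
$$
with an arbitrary field $h\in\mathbb R^\Lambda$. The measures with $h=0$ are consistent, because summing out a leaf gives the constant factor $2\cosh\beta$. They are the marginals of the *free Ising measure* on $T$.

### Known results

For the free measure with $\beta\ge0$, the following are known.

* It is a factor of IID if $\theta\le(d-1)^{-1}$. By an argument of Sly, it is not one if $\theta>(d-1)^{-1/2}$. See Lyons [3, §3].
* Nam, Sly and Zhang [4] proved that it is a factor of IID if $d\ge d_0$ and $\theta\le c(d-1)^{-1/2}$, for some absolute constants $c,d_0>0$.
* A 2026 preprint of OpenAI [6] proves this for all $d\ge3$ and $\theta\le(d-1)^{-1/2}$, which is sharp.

### The result

**Theorem.** *Let $d\ge3$ and $\theta<(d-1)^{-1/2}$. Then the free Ising measure on $T$ is a factor of IID. More generally, so is every automorphism-invariant law $\pi$ on $\{\pm1\}^T$ whose marginal $\pi_\Lambda$ on each finite subtree $\Lambda$ is an Ising measure.*

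*Moreover, there are $A,a>0$, depending only on $d$ and $\theta$, such that the output of the factor at a vertex agrees with a function of the labels within distance $R$, with probability at least $1-Ae^{-aR}$.*

This gives the theorem of [4] with $d_0=3$ and any $c<1$. It does not cover the endpoint $\theta=(d-1)^{-1/2}$, for which we refer to [6].

### What is new

The main contribution is the proof. Both earlier proofs use stochastic differential equations driven by Brownian motions.

The proof in [4] differentiates the solution in the boundary coupling, expands the derivative into chains of covariances, and bounds these by an inductive coupling. The proof in [6], even strictly below the threshold, constructs posterior fields on the infinite tree and derives an infinite-dimensional innovation equation. It then shows that two conditionally independent copies are driven by the same Brownian motions in their joint filtration, and proves that the copies coincide.

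We replace the differential equation by the one-line update (4), which samples exactly and needs only fair coins. We also use the magnetizations as coordinates. The difference of two runs is then a discrete martingale on a finite tree, and can be estimated directly. The only limit theorems needed are convergence of bounded martingales and the Borel–Cantelli lemma. External fields and the exponential rate, which are not part of the theorem of [6], come at no extra cost.

### Credit for ideas

Running a localization process on finite subtrees with common noise is the strategy of [4]. Stochastic localization is due to Eldan [2], and (4) is a linear-tilt localization in the sense of Chen and Eldan [1]. Lemma 3 is a discrete, finite-volume counterpart of the subcritical mean-square comparison in [6], which also weighs $\theta^{2n}$ against the size of a sphere. The product formula (2) is standard and is also used in [6]. Expressing tree correlations through magnetizations is familiar from the Bethe approximation; see, for example, [5]. No result of these papers is used below.

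## 2. Covariances are Lipschitz in the magnetizations

For an Ising measure $\mu$, write
$$m_v=\mathbb E_\mu\sigma_v,\qquad C_{uv}=\operatorname{Cov}_\mu(\sigma_u,\sigma_v).$$
Primes denote the same quantities for a second measure $\mu'$. Put $L=4/(1-\theta)^2$.

**Lemma 1.** *Let $\mu,\mu'$ be Ising measures, possibly with different fields and on different subtrees. Suppose both subtrees contain the path $u=w_0,w_1,\dots,w_n=v$. Then*
$$
|C_{uv}|\le\theta^n,\qquad |C_{uv}-C'_{uv}|\le L\theta^n\sum_{i=0}^n|m_{w_i}-m'_{w_i}|.
$$

*Proof.* Fix $1\le i\le n$ and write $x=m_{w_{i-1}}$, $y=m_{w_i}$. Summing out the spins beyond $w_i$ leaves an effective field $b\in\mathbb R$ at $w_i$. Hence
$$
\mathbb E_\mu[\sigma_{w_i}\mid\sigma_{w_0},\dots,\sigma_{w_{i-1}}]
=\tanh(b+\beta\sigma_{w_{i-1}})
=y+r_i(\sigma_{w_{i-1}}-x).\tag{1}
$$
The last equality holds because every function of one spin is affine, and this one has mean $y$. With $p_\pm=\tanh(b\pm\beta)$, the slope is
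$$
r_i=\frac{p_+-p_-}{2}=\frac{\sinh2\beta}{\cosh 2b+\cosh2\beta},
\qquad\text{so}\qquad |r_i|\le\theta .
$$
Taking covariances with $\sigma_u$ in (1) gives $C_{uw_i}=r_iC_{uw_{i-1}}$. Therefore
$$
C_{uv}=(1-m_u^2)\,r_1\cdots r_n,\tag{2}
$$
which proves the first bound.

For the second bound, let $\delta=|x-x'|+|y-y'|$. By (1), $p_\pm=y+r_i(\pm1-x)$, so
$$
|p_\pm-p'_\pm|\le\delta+(1\mp x)\,|r_i-r'_i|.
$$
The subtraction formula for $\tanh$ gives $2r_i=(1-p_+p_-)\tanh2\beta$. With $\tau=|\tanh 2\beta|=2\theta/(1+\theta^2)$, it follows that
$$
2|r_i-r'_i|\le\tau\big(|p_+-p'_+|+|p_--p'_-|\big)\le2\tau\big(\delta+|r_i-r_i'|\big).
$$
Since $\tau/(1-\tau)=2\theta/(1-\theta)^2=L\theta/2$, this rearranges to
$$
|r_i-r'_i|\le\frac{L\theta}2\Big(|m_{w_{i-1}}-m'_{w_{i-1}}|+|m_{w_i}-m'_{w_i}|\Big).\tag{3}
$$
Now change the factors in (2) one at a time, using (3), the bounds $|r_j|,|r_j'|\le\theta$, and $|m_u^2-(m'_u)^2|\le\frac L2|m_u-m'_u|$. Each term $|m_{w_i}-m'_{w_i}|$ appears at most twice, each time with coefficient at most $L\theta^n/2$. ∎

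## 3. Sampling with fair coins

**Constants.** Since $(d-1)\theta^2<1$, we can fix $\lambda>1$ with $\lambda(d-1)\theta^2<1$. There are $d(d-1)^{n-1}$ vertices at distance $n\ge1$ from a given vertex $v$, so
$$
K=L^2\sum_{u\in T}\big(\operatorname{dist}(u,v)+1\big)^2(\lambda\theta^2)^{\operatorname{dist}(u,v)}
$$
is finite and independent of $v$. This is the only use of the hypothesis on $\theta$. Set $\varepsilon=(2K)^{-1/2}$. The term $u=v$ gives $K\ge L^2\ge16$, so $\varepsilon<1/2$.

**The update.** To *update* an Ising measure $\mu$ at a vertex $u$ with a sign $\xi\in\{\pm1\}$, replace it by
$$
\mu^{\rm new}(\sigma)=\mu(\sigma)\,\big(1+\varepsilon\xi(\sigma_u-m_u)\big).\tag{4}
$$
The multiplier is positive, has $\mu$-mean one, and depends only on $\sigma_u$. So $\mu^{\rm new}$ is again an Ising measure: only the field at $u$ has changed. Multiplying (4) by $\sigma_v$ and summing over $\sigma$ gives
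$$
m_v^{\rm new}=m_v+\varepsilon\xi\,C_{uv}.\tag{5}
$$

**The labels.** The label $\omega_u$ consists of a uniform variable $U_u\in[0,1]$ and fair signs $\xi_{u,1},\xi_{u,2},\dots$, all independent. The $U_u$ serve only to order the vertices. In this section and the next we fix any distinct values for them, so that only the signs are random.

**The run on $\Lambda$.** Given a finite subtree $\Lambda$, start from $\pi_\Lambda$ and perform sweeps $k=1,2,\dots$. In sweep $k$, visit the vertices $u\in\Lambda$ in increasing order of $U_u$, and update the current measure at $u$ with the sign $\xi_{u,k}$.

Let $m_v^\Lambda(k)$ be the magnetization at $v$ after $k$ sweeps. Define the output $S^\Lambda\in\{\pm1\}^\Lambda$ by setting $S_v^\Lambda=1$ if $m^\Lambda_v(k)\to1$, and $S_v^\Lambda=-1$ otherwise.

**Lemma 2.** *The output $S^\Lambda$ has law $\pi_\Lambda$. For all $v\in\Lambda$ and $k\ge0$,*
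$$
\mathbb E\big(S_v^\Lambda-m_v^\Lambda(k)\big)^2\le(1-\varepsilon^2)^{k/2}.
$$

*Proof.* Each update uses a fresh fair sign, so every $\mu(\sigma)$ and every $m_v$ is a bounded martingale. Thus $\mu$ converges almost surely to a random probability measure $\mu_\infty$ with $\mathbb E\mu_\infty=\pi_\Lambda$.

By concavity, no update increases $\mathbb E\sqrt{1-m_v^2}$. For an update at $v$ itself, (5) and $C_{vv}=1-m_v^2$ give
$$
1-(m_v^{\rm new})^2=(1-m_v^2)\big((1-\varepsilon\xi m_v)^2-\varepsilon^2\big).
$$
The function $z\mapsto\sqrt{z^2-\varepsilon^2}$ is concave on $[\varepsilon,\infty)$. Averaging over $\xi$ therefore shows that this update multiplies $\mathbb E\sqrt{1-m_v^2}$ by at most $\sqrt{1-\varepsilon^2}$. Hence
$$
\mathbb E\big[1-m_v^\Lambda(k)^2\big]\le\mathbb E\sqrt{1-m_v^\Lambda(k)^2}\le(1-\varepsilon^2)^{k/2}.
$$
So almost surely all the limiting magnetizations are $\pm1$, and $\mu_\infty$ is the point mass at $S^\Lambda$. The identity $\mathbb E\mu_\infty=\pi_\Lambda$ now says that $S^\Lambda$ has law $\pi_\Lambda$. Finally, orthogonality of martingale increments gives
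$$\mathbb E\big(S^\Lambda_v-m_v^\Lambda(k)\big)^2=1-\mathbb E\, m_v^\Lambda(k)^2. \qquad ∎$$

## 4. Runs on different subtrees stay close

Two runs can use exactly the same signs, because the law of a sign does not depend on the current measure. Their discrepancies then add in squares.

**Lemma 3.** *Let $\Lambda\subset\Lambda'$ be finite subtrees, and put $\rho(v)=\operatorname{dist}(v,T\setminus\Lambda)$. For all $v\in\Lambda$ and $k\ge0$,*
$$
\mathbb E\big(m_v^\Lambda(k)-m_v^{\Lambda'}(k)\big)^2\le2^k\lambda^{-\rho(v)}.
$$

*Proof.* Perform the two runs together, letting the run on $\Lambda$ wait whenever a vertex $u\in\Lambda'\setminus\Lambda$ is visited. Set $C_{uv}=0$ for such $u$. For $v\in\Lambda$, let $\Delta_v=m_v-m_v'$ be the current discrepancy, and let $\Delta_v(k)$ be its value after $k$ sweeps. Both runs start from marginals of $\pi$, so $\Delta_v(0)=0$.

By (5), a visit to $u$ adds $\varepsilon\xi(C_{uv}-C'_{uv})$ to $\Delta_v$, where the covariances are taken just before the visit and $\xi$ is a fair sign independent of the past. So this visit increases $\mathbb E\Delta_v^2$ by exactly
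$$
\varepsilon^2\,\mathbb E(C_{uv}-C'_{uv})^2.\tag{6}
$$

Let $D_k$ be the smallest number $D\ge1$ such that
$$\mathbb E\Delta_w(k)^2\le D\lambda^{-\rho(w)}\qquad\text{for all }w\in\Lambda.$$
It is finite because $\Lambda$ is finite, and $D_0=1$. By (6), $\mathbb E\Delta_w^2$ never decreases. Hence $\mathbb E\Delta_w^2\le D_k\lambda^{-\rho(w)}$ holds *throughout* sweep $k$.

Consider the visit to $u$ in sweep $k$, and let $n=\operatorname{dist}(u,v)$. We claim that
$$
\mathbb E(C_{uv}-C'_{uv})^2\le L^2(n+1)^2\theta^{2n}\,D_k\,\lambda^{n-\rho(v)}.\tag{7}
$$

* If $u\in\Lambda$, each of the $n+1$ vertices $w$ on the path from $u$ to $v$ lies in $\Lambda$ and has $\rho(w)\ge\rho(v)-n$. So (7) follows from Lemma 1 and the Cauchy–Schwarz inequality.
* If $u\notin\Lambda$, the left side is at most $\theta^{2n}$ by Lemma 1. So (7) holds because $n\ge\rho(v)$ and $L,D_k\ge1$.

Sum (6) over the visits in sweep $k$, and apply (7):
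$$
\lambda^{\rho(v)}\,\mathbb E\Delta_v(k)^2\le D_{k-1}+\varepsilon^2KD_k=D_{k-1}+\tfrac12D_k .
$$
This holds for all $v\in\Lambda$, and the right side is at least $1$. Thus $D_k\le D_{k-1}+\frac12D_k$. Therefore $D_k\le2D_{k-1}$, and $D_k\le 2^k$. ∎

## 5. Proof of the theorem

Let $v\in\Lambda\subset\Lambda'$ and $\rho=\operatorname{dist}(v,T\setminus\Lambda)$. By Lemmas 2 and 3 and the triangle inequality in $L^2$, for every $k\ge 0$,
$$
2\,\mathbb P\big(S_v^\Lambda\ne S_v^{\Lambda'}\big)^{1/2}
=\big\|S_v^\Lambda-S_v^{\Lambda'}\big\|_2
\le2(1-\varepsilon^2)^{k/4}+2^{k/2}\lambda^{-\rho/2}.
$$
With $k=\lfloor\frac12\rho\log_2\lambda\rfloor$, both terms are exponentially small in $\rho$. So there are $A,a>0$, depending only on $d$ and $\theta$, such that
$$
\mathbb P\big(S_v^\Lambda\ne S_v^{\Lambda'}\big)\le Ae^{-a\operatorname{dist}(v,T\setminus\Lambda)}.\tag{8}
$$
Both (8) and the fact that $S^\Lambda$ has law $\pi_\Lambda$ hold for every choice of distinct $U_u$. They therefore also hold when the $U_u$ are random, as they are from now on.

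**The factor.** Let $B(v,R)$ be the ball of radius $R$ around $v$. If the $U_u$ are all distinct, define
$$
\phi(\omega)_v=\limsup_{R\to\infty}S_v^{B(v,R)}(\omega).
$$
On the remaining inputs, which form an invariant measurable null set, let $\phi\equiv1$.

Each $m_v^\Lambda(k)$ depends only on finitely many signs and on the relative order of finitely many $U_u$. So $\phi$ is measurable. An automorphism $g$ carries $\pi_\Lambda$ to $\pi_{g\Lambda}$, and hence carries the run on $\Lambda$ with labels $\omega$ to the run on $g\Lambda$ with labels $g\omega$. Since $gB(v,R)=B(gv,R)$, we get $\phi(g\omega)=g\phi(\omega)$ for every $g$ and every $\omega$.

**Its law.** By (8) and the Borel–Cantelli lemma, $S_v^{B(v,R)}$ is almost surely constant for large $R$. Taking $\Lambda'=B(v,R)$ in (8) and letting $R\to\infty$ gives
$$
\mathbb P\big(\phi(\omega)_v\ne S_v^\Lambda\big)\le Ae^{-a\operatorname{dist}(v,T\setminus\Lambda)}\tag{9}
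$$
for every finite subtree $\Lambda$ containing $v$.

Fix a finite set $F\subset T$, and let $\Lambda\supset F$ increase to $T$. By (9), $\phi(\omega)$ and $S^\Lambda$ agree on $F$ with probability tending to one. By Lemma 2, the restriction of $S^\Lambda$ to $F$ is distributed as the marginal of $\pi$ on $F$. Hence $\phi(\omega)$ has law $\pi$.

Finally, $S_v^{B(v,R)}$ is a function of the labels in $B(v,R)$. So (9) with $\Lambda=B(v,R)$ gives the last assertion of the theorem. ∎
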